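\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bN}{\beta\mathbb N}
\newcommand{\bZ}{\beta\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\title[An undecidable embedding problem for $\beta\mathbb N$]
{An undecidable embedding problem for $\beta\mathbb N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ultrafilter, Stone--\v Cech compactification, finite semigroup,
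projective flow, Hilbert's tenth problem}
\subjclass[2020]{22A15, 54D80, 03D35, 20M10, 37B05}

\begin{document}

\begin{abstract}
From a polynomial $P$ with integer coefficients we compute finitely many
finite semigroups, with the property that at least one of them embeds in
$(\bN,+)$ if and only if $P$ has an integer zero. Hence no algorithm decides
which finite semigroups embed in $\bN$, even among those satisfying the
identity $xy_1\cdots y_5=y_1\cdots y_5$. It follows that the existential
theory of $(\bN,+)$ is undecidable and that, if $\ZFC$ is consistent, there
is a finite semigroup whose embeddability in $\bN$ is independent of $\ZFC$.
Thus the problem of describing the finite subsemigroups of $\bN$ has no
effective solution.
\end{abstract}

\maketitle

\section{Introduction}

The following problem has been studied for more than thirty years, one family
of semigroups at a time.

\begin{question}\label{q:main}
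Which finite semigroups embed in $(\bN,+)$?
\end{question}

Recall that $\bN$ is the space of ultrafilters on the set $\N$ of positive
integers, and that $\N^*=\bN\setminus\N$. Addition extends to an associative
operation on $\bN$ by the rule
\[
A\in p+q\iff\{m:\{n:m+n\in A\}\in q\}\in p.
\]
The same rule makes $\bZ$ a semigroup containing $\bN$. An \emph{embedding}
is an injective homomorphism. Positive answers to instances of
Question~\ref{q:main} yield partition theorems. For example, the one-element
semigroup embeds because $\bN$ has an idempotent, and this gives the
Galvin--Glazer proof of Hindman's theorem (see \cite{HS}).

Answering a question of van Douwen \cite{vD1}, Strauss \cite{Str} proved that
every continuous homomorphism from $\bN$ into $\N^*$ has finite range. This
tied the study of such homomorphisms to Question~\ref{q:main}. Zelenyuk
\cite{Z97} settled the case of groups by showing that all finite subgroups of
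$\bN$ are trivial. He went on to embed a class of finite bands, that is,
semigroups of idempotents, by means of a lifting property \cite{Z01}. Hindman,
Strauss and Zelenyuk \cite{HSZ} embedded the
$2^{\mathfrak c}\times2^{\mathfrak c}$ rectangular band and certain chains of
rectangular bands. The three-element bands in $\bN$ were listed by Zelenyuk
and Zelenyuk \cite{ZZ15}.

For a long time it was not known whether a finite subsemigroup of $\bN$ can
contain an element which is not idempotent. Zelenyuk \cite{Z21} showed that it
can, by embedding the two-element null semigroup, and then found elements of
every finite order \cite{Z22}. Direct products of finite null semigroups with
rectangular bands were embedded in \cite{ZZ22}. In view of this progress one
might hope for a criterion that can be checked on the multiplication table.

In this paper we prove that there is no such criterion: \emph{the set of
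multiplication tables of finite semigroups that embed in $\bN$ is not
recursive}. The proof is a reduction from Hilbert's tenth problem
(Theorem~\ref{t:main}), and it is carried out in $\ZFC$. The semigroups
involved have a simple structure. Every product of five elements is a right
zero, so in particular they have no non-trivial subgroups. We also deduce that
some individual instance of Question~\ref{q:main} cannot be decided in $\ZFC$,
provided $\ZFC$ is consistent. Our results do not exclude an algorithm for
other restricted classes, such as bands.

The proof attaches a finite semigroup to a finite diagram of finitely
presented groups. If the diagram factors through free groups, then we
construct a homomorphism from the semigroup into $\N^*$ which keeps certain
elements apart. Conversely, any such homomorphism makes the diagram factor
through groups whose second cohomology with compact coefficients vanishes.
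In both kinds of groups, an element that commutes with a suitable commutator
is an integer power of it. The exponents serve as the unknowns of a
Diophantine equation, and the maps of the diagram allow us to multiply them.

Several ingredients have precedents. Kublanovsky coded partial group tables in
finite lists of nilpotent semigroups in order to prove that embeddability in
finite $0$-simple semigroups is undecidable (see \cite{HKMST}), and our coding
is of the same type. The use of lifting properties to study finite
subsemigroups of $\bN$ is due to Zelenyuk \cite{Z01}. The projective covers of
flows that we use go back to Ball and Hagler; see \cite{Bal}, and also
\cite{HP}. Other sources are named next to the lemmas to which they are
related.

\section{Preliminaries}\label{sec:prelim}

All spaces are Hausdorff. A \emph{flow} is a non-empty compact space $X$ with
a homeomorphism, which is always denoted by $T$. A \emph{subflow} is a
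non-empty closed set $Y$ with $TY=Y$, and a \emph{flow map} is a continuous map
commuting with $T$. For $p\in\bZ$ and $x\in X$ we write
$px=p\text{-}\lim_nT^nx$. Then $(p+q)x=p(qx)$, the map $p\mapsto px$ is
continuous, and $f(px)=pf(x)$ for every flow map $f$. The space $\bZ$ is a flow
under $Tq=1+q$, and in this flow $pq=p+q$. Its subflows are its closed left
ideals, and $\N^*$ is one of them.

We need the following standard fact (see Chapters 1 and 2 of \cite{HS}). Every
closed subsemigroup $Q$ of $\bZ$ contains an idempotent $\nu$ such that
$Q+\nu$ is a minimal left ideal of $Q$, and for such $\nu$ the set $\nu+Q+\nu$
is a group with identity $\nu$. Groups act on the right and by homeomorphisms.
If $G$ acts on a flow by automorphisms, then $\Z\times G$ acts by
$x(n,g)=(T^nx)g$.

\begin{lemma}\label{l:proj}
Let $\nu\in\bZ$ be an idempotent, let $X=\bZ+\nu$, and let $h:X\to Z$ be a flow
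map. Then $h(p)=p\,h(\nu)$ for all $p\in X$. Moreover, for every surjective
flow map $f:Y\to Z$ there is a flow map $h':X\to Y$ with $f\circ h'=h$.
\end{lemma}

\begin{proof}
For $p\in X$ we have $h(p)=h(p+\nu)=p\,h(\nu)$. Choose $y\in Y$ with
$f(y)=h(\nu)$ and put $h'(p)=py$.
\end{proof}

Fix a minimal subflow $M$ of $\N^*$ and an idempotent $\mu\in M$, so that
$M=\bZ+\mu$. A \emph{section} of a flow map $\pi:X\to M$ is a flow map
$\zeta:M\to X$ such that $\pi\circ\zeta=\id$.

\begin{lemma}\label{l:M}
Disjoint open subsets of $M$ have disjoint closures. If $\pi:X\to M$ is a flow
map, then every minimal subflow of $X$ is the range of a section of $\pi$.
\end{lemma}

\begin{proof}
Disjoint open subsets of $\bZ$ have disjoint closures. Taking preimages under
the retraction $p\mapsto p+\mu$ gives the first statement. If $Y\subseteq X$ is
a minimal subflow, then $\pi$ maps $Y$ onto $M$. Lemma~\ref{l:proj} gives a
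section with range in $Y$, and its range is all of $Y$ by minimality.
\end{proof}

\begin{definition}\label{d:adm}
A \emph{full shift} is a flow $K^{\Z}$, where $K$ is a non-empty finite set and
$T$ is the shift. A flow map $\varphi:X\to Z$ is \emph{irreducible} if it is
onto and maps no proper subflow of $X$ onto $Z$. An \emph{admissible flow} is a
flow $X$ which has an irreducible map onto a full shift, together with a
specified flow map $\pi:X\to M$. A flow map $f$ between admissible flows is
\emph{over $M$} if $\pi\circ f=\pi$. The \emph{fibre product} of admissible
flows $X_1,\dots,X_n$ is
\[
\{(x_1,\dots,x_n)\in X_1\times\dots\times X_n:\pi(x_1)=\dots=\pi(x_n)\},
\]
with its obvious map to $M$.
\end{definition}

We turn to the algebraic objects. It is convenient to present groups by
relations in which both sides have length two.

\begin{definition}\label{d:diagram}
A \emph{table} is a pair $(A,R)$, where $A$ is a finite set with a
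distinguished element $1$, and $R$ is a set of formal equations $gh=g'h'$ with
$g,h,g',h'\in A$ which contains $g1=1g$ for every $g\in A$. Its \emph{group} is
generated by $A$, subject to $R$ and to the relation that $1$ is the identity.
A \emph{diagram} $\cD$ consists of:
\begin{enumerate}
\item tables $(A_k,R_k)$ for $0\le k\le m$, with groups $\Pi_k$;
\item for each $1\le k\le m$, a non-empty set $D_k$ of maps
$\alpha:A_k\to A_0$ with $\alpha(1)=1$, each of which extends to a homomorphism
$\alpha:\Pi_k\to\Pi_0$;
\item a finite group $\Sigma$ and a map $\sigma:A_0\to\Sigma$ which extends to
a homomorphism $\sigma:\Pi_0\to\Sigma$.
\end{enumerate}
We regard the sets $D_k$ as disjoint. A \emph{factorization} of $\cD$ through
groups $G_0,\dots,G_m$ consists of homomorphisms $\theta_k:\Pi_k\to G_k$,
homomorphisms $\bar\alpha:G_k\to G_0$ for $\alpha\in D_k$, and a homomorphism
$\bar\sigma:G_0\to\Sigma$, such that
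$\bar\alpha\circ\theta_k=\theta_0\circ\alpha$ and
$\bar\sigma\circ\theta_0=\sigma$.
\end{definition}

The next definition is the central one. Its three families of relations
correspond to the three clauses above. Relations \eqref{r1} record the tables.
Every generator appears in two copies, at different levels, so that only
finitely many products can be formed. Relations \eqref{r2} record the maps
$\alpha$. Relations \eqref{r3} say that the generators of $\Pi_0$ permute a
finite tuple according to $\sigma$.

\begin{definition}\label{d:S}
Let $\cD$ be a diagram. Consider the directed graph with vertices $(k,n)$, for
$0\le k\le m$ and $n\in\{0,1,2\}$, and one more vertex $*$. Its arrows are
\begin{align*}
&v^k_g:(k,2)\to(k,1),\quad u^k_g:(k,1)\to(k,0)&&(0\le k\le m,\ g\in A_k),\\
&e^n_\alpha:(k,n)\to(0,n)&&(1\le k\le m,\ \alpha\in D_k,\ n\in\{0,1\}),\\
&c_w:(0,0)\to *&&(w\in\Sigma).
\end{align*}
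Paths are written from left to right. Impose the relations
\begin{align}
v^k_g\,u^k_h&=v^k_{g'}\,u^k_{h'}&&(gh=g'h'\text{ in }R_k),\label{r1}\\
u^k_g\,e^0_\alpha&=e^1_\alpha\,u^0_{\alpha(g)}
 &&(\alpha\in D_k,\ g\in A_k),\label{r2}\\
u^0_g\,c_w&=u^0_1\,c_{\sigma(g)w}&&(g\in A_0,\ w\in\Sigma).\label{r3}
\end{align}
Let $\mathcal C$ be the set of non-empty paths, where two paths are identified
if one can be turned into the other by repeatedly applying these relations to
subpaths. Let $S(\cD)=\mathcal C\times\{0,1\}$, with multiplication
\[
(\xi,a)(\eta,b)=
\begin{cases}
(\xi\eta,a)&\text{if $b=1$ and $\eta$ begins where $\xi$ ends,}\\
(\eta,0)&\text{otherwise.}
\end{cases}
\]
A homomorphism $\chi$ with domain $S(\cD)$ is \emph{separating} if the elements
$\chi(u^0_1c_w,1)$, for $w\in\Sigma$, are pairwise distinct. A
\emph{separating quotient} of $S(\cD)$ is a quotient by a congruence whose
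quotient map is separating.
\end{definition}

\begin{lemma}\label{l:S}
$S(\cD)$ is a finite semigroup satisfying $xy_1\cdots y_5=y_1\cdots y_5$. The
list of its separating quotients can be computed from $\cD$.
\end{lemma}

\begin{proof}
The relations preserve the endpoints and the length of a path, so the product
is well defined. Consider the two bracketings of $(\xi,a)(\eta,b)(\tau,b')$. If
$b'=0$ or $\eta\tau$ is not a path, both give $(\tau,0)$. Otherwise both give
$(\xi\eta\tau,a)$ when $b=1$ and $\xi\eta$ is a path, and both give
$(\eta\tau,0)$ in the remaining case. So the product is associative.

Every path has length at most four. Hence $S(\cD)$ is finite, and its
multiplication table and congruences can be found by a finite search. For the
same reason a product of five elements has the form $(\eta,0)$, and
$s(\eta,0)=(\eta,0)$ for all $s$.
\end{proof}

The groups that we shall extract from ultrafilters have the following property.

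\begin{definition}\label{d:flat}
A group $G$ is \emph{flat} if every extension $1\to B\to E\to G\to1$ splits
whenever $B$ is a compact abelian group and conjugation by each element of $E$
is continuous on $B$.
\end{definition}

No topology is put on $G$ or on $E$ here. By the classification of extensions
\cite[Section IV.3]{Br}, $G$ is flat if and only if $H^2(G;B)=0$ for every
compact abelian group $B$ on which $G$ acts by continuous automorphisms.

\section{Main lemmas}\label{sec:lemmas}

The first three lemmas of this section will be used to construct ultrafilters
from free groups. The two after them will be used in the opposite direction,
and the last one concerns flat groups. We start with the projective cover of a
full shift, which we need in a concrete form.

\begin{lemma}\label{l:shift}
For every full shift $\Omega$ there are an idempotent $\nu\in\N^*$ and an
irreducible map $\varphi:\bZ+\nu\to\Omega$ such that every flow map
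$h:\bZ+\nu\to\bZ+\nu$ with $\varphi\circ h=\varphi$ is an automorphism.
\end{lemma}

\begin{proof}
Choose $b\in\Omega$ in which every finite word occurs at arbitrarily large
positive positions. Then $b$ has dense orbit, and $Q=\{p\in\N^*:pb=b\}$ is a
non-empty closed subsemigroup of $\bZ$. Let $\nu\in Q$ be an idempotent such
that $Q+\nu$ is a minimal left ideal of $Q$. Put $X=\bZ+\nu\subseteq\N^*$ and
$\varphi(p)=pb$. Since $\varphi(\nu)=b$, the map $\varphi$ is onto.

If a subflow $Z\subseteq X$ is mapped onto $\Omega$, then it contains some
$p\in Q$. As $p=p+\nu\in Q+\nu$, minimality gives $\nu\in Q+p\subseteq Z$.
Hence $Z=X$.

Finally, suppose that $\varphi\circ h=\varphi$ and put $q=h(\nu)$. Then
$q\in Q$ and $q+\nu=q$. By Lemma~\ref{l:proj} we have $h(p)=p+q$ for all
$p\in X$, and in particular $\nu+q=q$. So $q$ has an inverse $q'$ in the group
$\nu+Q+\nu$, and $p\mapsto p+q'$ is the inverse of $h$.
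\end{proof}

The next lemma is the only place where the freeness of a group is used.

\begin{lemma}\label{l:cover}
Let $Y$ be an admissible flow on which a free group $F$ acts by automorphisms
over $M$. Then there are an admissible flow $X=\bZ+\nu$, with $\nu\in\N^*$
idempotent, an action of $F$ on $X$ by automorphisms over $M$, and an
$F$-equivariant surjective flow map $f:X\to Y$ over $M$.
\end{lemma}

\begin{proof}
Let $\psi:Y\to\Omega$ be an irreducible map onto a full shift, and let
$X=\bZ+\nu$ and $\varphi:X\to\Omega$ be given by Lemma~\ref{l:shift}. By
Lemma~\ref{l:proj} there is a flow map $f:X\to Y$ with $\psi\circ f=\varphi$.
It is onto because $\psi$ is irreducible. With the map $\pi\circ f:X\to M$ the
flow $X$ is admissible.

Let $g$ be an automorphism of $Y$ over $M$. Lemma~\ref{l:proj} gives flow maps
$h,h':X\to X$ with $f\circ h=g\circ f$ and $f\circ h'=g^{-1}\circ f$. Then
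$\varphi\circ h\circ h'=\varphi=\varphi\circ h'\circ h$, so both $h\circ h'$
and $h'\circ h$ are automorphisms. Therefore $h$ is an automorphism, and it is
over $M$. Lifting each member of a basis of $F$ in this way defines the
required action.
\end{proof}

We now show that admissibility survives the formation of fibre products. The
point is that the fibre product then has a dense orbit, so that it is covered
by a principal left ideal of $\bZ$. The argument is related to Furstenberg's
theorem that full shifts are disjoint from minimal flows \cite{Fur}; see also
\cite{GTWZ}.

\begin{lemma}\label{l:product}
Let $X_1,\dots,X_n$ be admissible flows, and let $\varphi_i:X_i\to\Omega_i$ be
irreducible maps onto full shifts. Let $Y$ be the fibre product of the $X_i$.
Then the map $\varphi:Y\to\Omega_1\times\dots\times\Omega_n$ induced by the
$\varphi_i$ is irreducible. In particular, $Y$ is admissible.
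\end{lemma}

\begin{proof}
A finite product of full shifts is a full shift, so by induction we may assume
that $n=2$.

The preimage of a periodic orbit of $\Omega_i$ contains a minimal subflow of
$X_i$. By Lemma~\ref{l:M}, every periodic orbit is therefore of the form
$\varphi_i(\zeta(M))$ for a section $\zeta:M\to X_i$. Periodic points are dense
in $\Omega_i$ and $\varphi_i$ is irreducible, so
\begin{equation}\label{e:dense}
\text{the union of the ranges of the sections is dense in }X_i.
\end{equation}

To see that $\varphi$ is onto, let $b_1\in\Omega_1$ and $b_2\in\Omega_2$ have
coprime periods, and choose sections $\zeta_1,\zeta_2$ over their orbits. The
set $\{(\zeta_1(z),\zeta_2(z)):z\in M\}$ is a subflow of $Y$. Its image lies in
the product of the two orbits, which is a single orbit, so its image contains
$(b_1,b_2)$. Such pairs are dense in $\Omega_1\times\Omega_2$. Hence $\varphi$
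is onto.

Now let $Z\subseteq Y$ be a subflow with $\varphi(Z)=\Omega_1\times\Omega_2$.
Let $U_i\subseteq X_i$ be open sets such that $U_1\times U_2$ contains a point
$(y_1,y_2)$ of $Y$. It suffices to show that $Z$ meets $U_1\times U_2$.

Let $O_i$ be the union of the open sets $\zeta^{-1}(U_i)$ over all sections
$\zeta:M\to X_i$. By \eqref{e:dense}, the point $\pi(y_1)=\pi(y_2)$ is in the
closures of both $O_1$ and $O_2$. So $O_1\cap O_2\ne\emptyset$ by
Lemma~\ref{l:M}. Thus there are sections $\zeta_1,\zeta_2$ and a non-empty
clopen set $O\subseteq M$ with $\zeta_i(O)\subseteq U_i$ for $i=1,2$.

Put $V_1=U_1\cap\pi^{-1}(O)$, a non-empty open subset of $X_1$. The points
whose orbits miss $V_1$ form a closed invariant proper subset of $X_1$. By
irreducibility its image is a closed invariant proper subset of $\Omega_1$, so
this image misses the orbit of some periodic point $b_1$. Let $K\subseteq X_1$
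be the preimage of that orbit. Then $K$ is compact and invariant, and it is
covered by the sets $T^{-j}V_1$ for $j\in\Z$. Hence there is $N$ such that
\begin{equation}\label{e:gap}
\text{for every $x\in K$ there is $j$ with $|j|\le N$ and $T^jx\in V_1$.}
\end{equation}
Let $V_2$ be the set of all $x\in X_2$ such that $T^jx\in U_2$ whenever
$|j|\le N$ and $\pi(T^jx)\in O$. It is open because $O$ is clopen, and it
contains $\zeta_2(M)$.

Choose $b_2\in\Omega_2$ with dense orbit, and choose $(x_1,x_2)\in Z$ over
$(b_1,b_2)$. Since $\varphi_2$ is irreducible, $x_2$ has dense orbit in $X_2$.
So $T^lx_2\in V_2$ for some $l$. As $T^lx_1\in K$, \eqref{e:gap} gives $j$ with
$|j|\le N$ and $T^{l+j}x_1\in V_1$. Then
$\pi(T^{l+j}x_2)=\pi(T^{l+j}x_1)\in O$, and therefore $T^{l+j}x_2\in U_2$. So
$T^{l+j}(x_1,x_2)\in Z\cap(U_1\times U_2)$.
\end{proof}

In the opposite direction we shall work with countable invariant subsets of
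flows. Recall that a countable regular space has a base of clopen sets. The
following known fact (compare \cite{vD2}) lets us compactify such a set without
losing freeness of the action.

\begin{lemma}\label{l:free}
If a group acts freely on a countable regular space $C$, then the induced
action on $\beta C$ is free.
\end{lemma}

\begin{proof}
Let $f$ be a homeomorphism of $C$ without fixed points. Partition $C$ into
clopen sets $V_0,V_1,\dots$ with $f(V_j)\cap V_j=\emptyset$. By recursion on
$j$, give $x\in V_j$ the least colour in $\{0,1,2\}$ which differs from the
colours of those of $f(x)$ and $f^{-1}(x)$ that lie in
$V_0\cup\dots\cup V_{j-1}$. The colouring is locally constant, and $x$ and
$f(x)$ always have different colours. Both properties pass to the continuous
extensions to $\beta C$. So the extension of $f$ has no fixed points.
\end{proof}

The next lemma is the source of flatness. It is an analogue for countable
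spaces of the generic hyperfiniteness theorem of Sullivan, Weiss and Wright
\cite{SWW}. The orbits are assembled by joining two pieces at a time, and each
step can be lifted to a group extension without any compatibility condition.

\begin{lemma}\label{l:cocycle}
Let a countable group $\Gamma$ act freely on a non-empty countable regular
space $C$, and let $\lambda\mapsto\bar\lambda$ be a homomorphism from a group
$\Lambda$ onto $\Gamma$. Then there is $\kappa:C\times\Gamma\to\Lambda$ such
that each map $x\mapsto\kappa(x,\gamma)$ is locally constant and
\[
\overline{\kappa(x,\gamma)}=\gamma,\qquad
\kappa(x,\gamma\gamma')=\kappa(x,\gamma)\,\kappa(x\gamma,\gamma')
\]
for all $x\in C$ and $\gamma,\gamma'\in\Gamma$.
\end{lemma}

\begin{proof}
Let $(x_n,\gamma_n)$, for $n\ge0$, list $C\times\Gamma$. We construct locally
constant maps $g_n:C\to\Lambda$ such that the continuous maps
$\rho_n(x)=x\,\overline{g_n(x)}$ satisfy $\rho_n\circ\rho_n=\rho_n$. Let $g_0$
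be constantly $1$.

Suppose that $g_n$ is given. By freeness,
$\ran(\rho_n)=\{x:\overline{g_n(x)}=1\}$, which is an open set. Put
$y=\rho_n(x_n)$. The point $\rho_n(x_n\gamma_n)$ is in the orbit of $y$, so it
equals $y\bar\lambda$ for some $\lambda\in\Lambda$. If $\bar\lambda=1$, let
$g_{n+1}=g_n$. Otherwise choose a clopen neighbourhood $U$ of $y$ such that $U$
and $U\bar\lambda$ are disjoint subsets of $\ran(\rho_n)$, and let
\[
g_{n+1}(x)=
\begin{cases}
g_n(x)\lambda&\text{if }\rho_n(x)\in U,\\
g_n(x)&\text{otherwise.}
\end{cases}
\]
This map is locally constant. The map $\rho_{n+1}$ sends $C$ into
$\ran(\rho_n)\setminus U$ and fixes that set pointwise, so the recursion
continues. In both cases $\rho_{n+1}(x_n)=\rho_{n+1}(x_n\gamma_n)$.

If $\rho_n(x)=\rho_n(x')$, then $g_n(x)$ and $g_n(x')$ are multiplied on the
right by the same element at step $n$. Hence $\rho_{n+1}(x)=\rho_{n+1}(x')$ and
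$g_{n+1}(x)g_{n+1}(x')^{-1}=g_n(x)g_n(x')^{-1}$. We may therefore define
\[
\kappa(x,\gamma)=g_n(x)\,g_n(x\gamma)^{-1},
\quad\text{for any $n$ such that }\rho_n(x)=\rho_n(x\gamma).
\]
By freeness, the condition on $n$ is equivalent to
$\overline{g_n(x)}=\gamma\,\overline{g_n(x\gamma)}$. This shows that
$\overline{\kappa(x,\gamma)}=\gamma$. It also shows that the same $n$ works on a
neighbourhood of $x$, so $\kappa(\cdot,\gamma)$ is locally constant. The last
identity follows by using one large $n$ for all three terms.
\end{proof}

Finally we check that flat groups resemble free groups closely enough for our
purpose. Part (3) below takes the place of Sch\"utzenberger's theorem
\cite{Sch} that a non-trivial commutator in a free group is not a proper power.

\begin{lemma}\label{l:flat}
Let $G$ be a flat group.
\begin{enumerate}
\item $G$ is torsion-free.
\item Any two commuting elements of $G$ generate a cyclic group.
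\item Suppose that $x,y,t\in G$ and $[x,y]=t^n$. Suppose also that some
homomorphism from $G$ to the dihedral group of order $8$ sends $x,y$ to a
generating pair. Then $n=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a subgroup of $G$ and let $p$ be a prime. The $G$-module coinduced
from the trivial $H$-module $\Z/p$ is $B=(\Z/p)^{G/H}$, with $G$ permuting the
coordinates. It is compact in the product topology. By Shapiro's lemma
\cite[Section III.6]{Br}, $H^2(H;\Z/p)\cong H^2(G;B)=0$. Thus every central
extension of $H$ by $\Z/p$ splits. Taking pullbacks, we get:
\begin{itemize}
\item[$(\dagger)$] if $Z$ is a central subgroup of prime order in a group $K$,
then every homomorphism $H\to K/Z$ lifts to a homomorphism $H\to K$.
\end{itemize}

We first note that if $H$ is finitely generated, then its abelianization
$H^{\mathrm{ab}}$ is torsion-free. Otherwise $H^{\mathrm{ab}}$ has a direct
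summand $\Z/p^l$ with $l\ge1$. By $(\dagger)$ the projection onto this summand
lifts to a homomorphism $H^{\mathrm{ab}}\to\Z/p^{l+1}$. The lift sends an
element of order $p^l$ to a generator of $\Z/p^{l+1}$, which is impossible.
Applied to cyclic subgroups, this proves (1).

Let $K_p$ be the group of upper unitriangular $3\times3$ matrices over $\Z/p$.
Its centre has order $p$, the quotient by the centre is $(\Z/p)^2$, and two
elements of $K_p$ whose images form a basis of $(\Z/p)^2$ do not commute. So
the quotient map $\Z^2\to(\Z/p)^2$ does not lift to $K_p$. By $(\dagger)$, $G$
has no subgroup isomorphic to $\Z^2$. Together with (1) this gives (2).

For (3), let $H=\langle x,y,t\rangle$. The dihedral group is not abelian, so
$n\ne0$. As $H^{\mathrm{ab}}$ is torsion-free, $t$ is trivial in it. So
$H^{\mathrm{ab}}$ is generated by $x$ and $y$. It maps onto the abelianization
$(\Z/2)^2$ of the dihedral group, and hence it is free abelian with basis
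$x,y$. Suppose that a prime $p$ divides $n$. By $(\dagger)$, the composition
$H\to H^{\mathrm{ab}}\to(\Z/p)^2$ lifts to $K_p$. The lift sends $t$ into the
centre, so it sends $t^n$ to the identity. But it does not send $[x,y]$ to the
identity, a contradiction.
\end{proof}

\section{Passing between groups and ultrafilters}\label{sec:pass}

Fix a diagram $\cD$ throughout this section, with notation as in
Definitions~\ref{d:diagram} and~\ref{d:S}. We prove a sufficient condition and
a necessary condition for $S(\cD)$ to have a separating homomorphism into
$\N^*$.

The proof of sufficiency has two steps. We first represent the vertices of the
graph by admissible flows and its arrows by flow maps. We then make all of
these flows retracts of a single flow $\bZ+\nu$, in such a way that passing
from one retract to a different one forgets everything except the coordinate
in $M$. This forgetting produces the second case in the multiplication of
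$S(\cD)$.

\begin{lemma}\label{l:suff}
If $\cD$ has a factorization through free groups, then there is a separating
homomorphism $\chi:S(\cD)\to\N^*$.
\end{lemma}

\begin{proof}
Let $G_k$, $\theta_k$, $\bar\alpha$ and $\bar\sigma$ form the factorization.
Let $X_*$ be the flow given by Lemma~\ref{l:shift} for $\{0,1\}^{\Z}$. With the
map $\pi(p)=p+\mu$ it is admissible.

Let $Y_0$ be the fibre product of copies of $X_*$ indexed by $\Sigma$. It is
admissible by Lemma~\ref{l:product}, and $G_0$ acts on it over $M$ by
$(zg)_w=z_{\bar\sigma(g)w}$. Apply Lemma~\ref{l:cover} to get an equivariant
map $f_0:X_0\to Y_0$. For $1\le k\le m$, let $Y_k$ be the fibre product of
copies of $X_0$ indexed by $D_k$. It is admissible, and $G_k$ acts on it over
$M$ by $(zg)_\alpha=z_\alpha\,\bar\alpha(g)$. Apply Lemma~\ref{l:cover} to get
an equivariant map $f_k:X_k\to Y_k$.

Put $X_{(k,n)}=X_k$. To each arrow from a vertex $i$ to a vertex $j$ we assign
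a flow map $X_i\to X_j$ over $M$, as follows:
\[
\hat v^k_g(x)=\hat u^k_g(x)=x\,\theta_k(g),\qquad
\hat e^n_\alpha(x)=f_k(x)_\alpha,\qquad
\hat c_w(x)=f_0(x)_w.
\]
For a path $\xi$, let $\hat\xi$ be the map obtained by applying the maps of its
arrows in order. This assignment respects \eqref{r1} because $\theta_k$ is a
homomorphism. It respects \eqref{r2} and \eqref{r3} because
\[
f_k(x\,\theta_k(g))_\alpha=f_k(x)_\alpha\,\theta_0(\alpha(g))
\quad\text{and}\quad
f_0(x\,\theta_0(g))_w=f_0(x)_{\sigma(g)w}.
\]
So $\hat\xi$ is well defined for $\xi\in\mathcal C$. The maps $\hat c_w$ are
pairwise distinct, since $f_0$ is onto and, by Lemma~\ref{l:product}, $Y_0$ is
mapped coordinatewise onto $(\{0,1\}^{\Z})^\Sigma$.

Let $Y$ be the fibre product of the flows $X_i$ over all vertices $i$. By
Lemmas~\ref{l:product} and~\ref{l:cover}, the latter applied to the trivial
group, there are an admissible flow $X=\bZ+\nu\subseteq\N^*$ and a surjective
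flow map $f:X\to Y$ over $M$. Write $\pr_i(x)=f(x)_i$. For each vertex $i$ fix
a section $\zeta_i:M\to X_i$. Given a vertex $j$, consider the flow map
$X_j\to Y$ whose $j$th coordinate is the identity and whose $i$th coordinate is
$\zeta_i\circ\pi$ for $i\ne j$. By Lemma~\ref{l:proj} it lifts through $f$ to a
flow map $\iota_j:X_j\to X$. Then $\iota_j$ is over $M$, and
\begin{equation}\label{e:retract}
\pr_j\circ\,\iota_j=\id,\qquad
\pr_i\circ\,\iota_j=\zeta_i\circ\pi\quad(i\ne j).
\end{equation}

For $\xi\in\mathcal C$ leading from $i$ to $j$, define flow maps $X\to X$ over
$M$ by
\[
h_{(\xi,1)}=\iota_j\circ\hat\xi\circ\pr_i,\qquad
h_{(\xi,0)}=\iota_j\circ\hat\xi\circ\zeta_i\circ\pi.
\]
We check that $h_t\circ h_s=h_{st}$. Let $s=(\xi,a)$ and $t=(\eta,b)$, where
$\xi$ ends at $j$ and $\eta$ begins at $i$. If $b=0$, then $h_t\circ h_s=h_t$
because $\pi\circ h_s=\pi$. If $b=1$ and $i\ne j$, then
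$\pr_i\circ\,h_s=\zeta_i\circ\pi$ by \eqref{e:retract}, so
$h_t\circ h_s=h_{(\eta,0)}$. If $b=1$ and $i=j$, then \eqref{e:retract} gives
$h_t\circ h_s=h_{(\xi\eta,a)}$. In each case the result is $h_{st}$.

Put $\chi(s)=h_s(\nu)\in\N^*$. By Lemma~\ref{l:proj}, $h_s(p)=p+\chi(s)$ for
all $p\in X$. Therefore
\[
\chi(st)=h_t(h_s(\nu))=\chi(s)+\chi(t),
\]
and $\chi(s)$ determines $h_s$. If $s=(u^0_1c_w,1)$, then
$\pr_*\circ\,h_s\circ\iota_{(0,1)}=\hat c_w$. Since these maps are distinct,
$\chi$ is separating.
\end{proof}

For necessity we have to find groups, although $S(\cD)$ has no non-trivial
subgroups. They will be groups of automorphisms of auxiliary flows. The tuple
indexed by $\Sigma$ supplies a first such flow. We then pass to the largest
quotient of $\Pi_k$ that arises from any such flow. Lemma~\ref{l:cocycle}
produces a new flow from every extension of this quotient by a compact group,
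and maximality forces the extension to split.

\begin{lemma}\label{l:nec}
If there is a separating homomorphism $\chi:S(\cD)\to\bZ$, then $\cD$ has a
factorization through flat groups.
\end{lemma}

\begin{proof}
For each arrow $\xi$ we denote the ultrafilter $\chi(\xi,1)$ simply by $\xi$.
Then \eqref{r1}--\eqref{r3} hold in $\bZ$, with addition in place of
concatenation. The ultrafilters $u^0_1+c_w$ are pairwise distinct, and hence so
are the $c_w$.

Say that $(X,G,x)$ is a \emph{$k$-model} if $X$ is a flow, $G$ is a group
acting on $X$ by automorphisms, the action of $\Z\times G$ is free, $x\in X$,
and for each $g\in A_k$ there is $\theta(g)\in G$ such that
\begin{equation}\label{e:model}
u^k_gx=(u^k_1x)\,\theta(g).
\end{equation}
By freeness, $\theta(g)$ is unique and $\theta(1)=1$.

\begin{claim}\label{c:hom}
In any $k$-model, $\theta$ extends to a homomorphism $\Pi_k\to G$.
\end{claim}

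\begin{proof}
We omit the superscript $k$. The equation $g1=1g$ is in $R_k$, so
$v_g+u_1=v_1+u_g$. Since automorphisms commute with ultrafilter limits,
\[
(v_g+u_h)x=(v_gu_1x)\,\theta(h)=(v_1u_gx)\,\theta(h)
=(v_1u_1x)\,\theta(g)\theta(h).
\]
If $gh=g'h'$ is in $R_k$, then \eqref{r1} and freeness now give
$\theta(g)\theta(h)=\theta(g')\theta(h')$.
\end{proof}

We call this extension the homomorphism of the model.

\begin{claim}\label{c:seed}
There is a $0$-model whose homomorphism is $\sigma$.
\end{claim}

\begin{proof}
Let $\Sigma$ act on the product flow $(\bZ)^\Sigma$ by $(zs)_w=z_{sw}$, and let
$x=(c_w)_{w\in\Sigma}$. By \eqref{r3} we have $u^0_gx=(u^0_1x)\,\sigma(g)$ for
all $g\in A_0$.

Let $z$ be either $x$ or $u^0_1x$, and suppose that $(n,s)\in\Z\times\Sigma$
fixes $z$. Then $T^{n|\Sigma|}z=z$. An ultrafilter on $\Z$ contains exactly one
residue class for each modulus, so no non-zero translation fixes it. Hence
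$n=0$. The coordinates of $z$ are distinct, so $s=1$ as well.

Thus $\Z\times\Sigma$ acts freely on the union $C$ of the orbits of $x$ and
$u^0_1x$ under this group. Give $C$ the subspace topology. By
Lemma~\ref{l:free} the action on $\beta C$ is free. The limits $u^0_gx$ belong
to $C$, so they are unchanged when computed in $\beta C$. Therefore
$(\beta C,\Sigma,x)$ is as required.
\end{proof}

\begin{claim}\label{c:pull}
If $\theta$ is the homomorphism of a $0$-model and $\alpha\in D_k$, then
$\theta\circ\alpha$ is the homomorphism of a $k$-model.
\end{claim}

\begin{proof}
Let $(X,G,x)$ be the $0$-model, and put $x'=e^0_\alpha x$. By \eqref{r2} and
the fact that $\alpha(1)=1$,
\[
u^k_gx'=e^1_\alpha u^0_{\alpha(g)}x
=(e^1_\alpha u^0_1x)\,\theta(\alpha(g))=(u^k_1x')\,\theta(\alpha(g)).
\]
So $(X,G,x')$ is as required.
\end{proof}

As each $D_k$ is non-empty, there are $k$-models for every $k$. Let
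$\mathcal N_k$ be the set of kernels of their homomorphisms. Put
$N_k=\bigcap\mathcal N_k$ and $G_k=\Pi_k/N_k$, and let $\theta_k:\Pi_k\to G_k$
be the quotient map. By Claim~\ref{c:seed}, $N_0\subseteq\ker\sigma$. By
Claim~\ref{c:pull}, $\alpha(N_k)\subseteq N_0$ for all $\alpha\in D_k$. So
$\sigma$ and the maps $\alpha$ induce a factorization of $\cD$ through
$G_0,\dots,G_m$. It remains to show that each $G_k$ is flat.

Fix $k$, and again omit the superscript. For each $N\in\mathcal N_k$ choose a
$k$-model whose homomorphism has kernel $N$, and let $G_k$ act on its flow
through that homomorphism. Let $X$ be the product of these flows, with the
coordinatewise action, and let $x\in X$ be the tuple of their distinguished
points. Each non-identity element of $\Z\times G_k$ acts without fixed points
on at least one factor. So $(X,G_k,x)$ is a $k$-model with homomorphism
$\theta_k$.

Let $1\to B\to E\to G_k\to1$ be an extension as in Definition~\ref{d:flat}. Put
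$\Gamma=\Z\times G_k$ and $\Lambda=\Z\times E$. Let $\lambda\mapsto\bar\lambda$
be the induced map of $\Lambda$ onto $\Gamma$, and identify its kernel with
$B$. Let $C\subseteq X$ be the union of the $\Gamma$-orbits of $x$ and $u_1x$.
It is countable, and by \eqref{e:model} it contains $u_gx$ for all $g\in A_k$.
Let $\kappa$ be given by Lemma~\ref{l:cocycle}. For $(y,b)\in C\times B$ and
$\lambda\in\Lambda$, define
\[
(y,b)\lambda=\bigl(y\bar\lambda,\ \kappa(y,\bar\lambda)^{-1}\,b\,\lambda\bigr).
\]
The two identities of Lemma~\ref{l:cocycle} show that the second coordinate is
in $B$ and that this is an action of $\Lambda$. On an open set where
$\kappa(\cdot,\bar\lambda)$ has constant value $\lambda'$, the second
coordinate is $(\lambda'^{-1}b\lambda')(\lambda'^{-1}\lambda)$, which is
continuous in $b$. So $\Lambda$ acts by homeomorphisms. Note that
$(y,b)b'=(y,bb')$ for $b'\in B$.

Extend the action to $\tilde X=\beta(C\times B)$. The two projections extend to
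continuous maps $\tilde X\to X$ and $\tilde X\to B$. The first carries the
action of $\lambda$ to that of $\bar\lambda$, so $\lambda$ has no fixed points
when $\bar\lambda\ne1$. The second carries the action of $b'\in B$ to
translation by $b'$, so $b'$ has no fixed points when $b'\ne1$. Hence
$\Z\times E$ acts freely on $\tilde X$. We regard $\tilde X$ as a flow by means
of the factor $\Z$.

Put $\tilde x=(x,1)$ and let $g\in A_k$. Along $u_g$, the first coordinate of
$T^n\tilde x$ converges in $C$ to $u_gx$, and the second coordinate converges
because $B$ is compact. Thus $u_g\tilde x\in\{u_gx\}\times B$. Since
$u_gx=(u_1x)\,\theta_k(g)$ and $B$ acts transitively on $\{u_gx\}\times B$,
there is $\tilde\theta(g)\in E$ lying over $\theta_k(g)$ such that
$u_g\tilde x=(u_1\tilde x)\,\tilde\theta(g)$.

So $(\tilde X,E,\tilde x)$ is a $k$-model, and its homomorphism
$\tilde\theta:\Pi_k\to E$ lifts $\theta_k$. By the definition of $N_k$ we have
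$N_k\subseteq\ker\tilde\theta$. Therefore $\tilde\theta$ induces a homomorphism
$G_k\to E$ which splits the extension.
\end{proof}

\section{An undecidable embedding problem}\label{sec:main}

To finish, we exhibit diagrams for which the conditions of
Lemmas~\ref{l:suff} and~\ref{l:nec} coincide, and for which both express the
solvability of a given Diophantine equation.

\begin{theorem}\label{t:main}
There is an algorithm which assigns to each polynomial $P$ with integer
coefficients a finite list $\mathcal L_P$ of finite semigroups, all satisfying
$xy_1\cdots y_5=y_1\cdots y_5$, such that the following are equivalent:
\begin{enumerate}
\item $P$ has a zero in integers;
\item some member of $\mathcal L_P$ embeds in $\N^*$;
\item some member of $\mathcal L_P$ embeds in $\bN$;
\item some member of $\mathcal L_P$ embeds in $\bZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ have $m\ge1$ variables and total degree at most $d$, where $d\ge1$. The
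letter $I$ ranges over $m$-tuples of non-negative integers whose sum $|I|$ is
at most $d$. We write $r^I=r_1^{I_1}\cdots r_m^{I_m}$, and we write
$\varepsilon_k$ for the $k$th unit vector. Put
\[
Q(r_1,\dots,r_m)=2^dP\Bigl(\frac{r_1-1}2,\dots,\frac{r_m-1}2\Bigr)
=\sum_Iq_Ir^I.
\]
The $q_I$ are integers, and their sum $2^dP(0,\dots,0)$ is even. The polynomial
$P$ has a zero in integers if and only if $Q$ has a zero in odd integers.

We define a diagram $\cD_P$. Let $\Pi_0$ have generators $x$, $y$ and $t_I$,
and relations
\[
t_0=[x,y],\qquad t_It_{I'}=t_{I'}t_I,\qquad\prod_It_I^{\,q_I}=1.
\]
This presentation is turned into a table $(A_0,R_0)$ as follows. Add the letter
$1$. For each generator $g$ add a letter $g^-$ and the equation $gg^-=11$.
Write each non-empty relator as a word $g_1\cdots g_l$ in these letters, and
for it add new letters $z_1,\dots,z_{l-1}$ and the equations $z_{j-1}g_j=z_j1$
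for $1\le j\le l$, where $z_0=z_l=1$. Finally add all equations $g1=1g$. These
are Tietze transformations, so the group of the table is $\Pi_0$.

For $1\le k\le m$, let $A_k=\{1,a_k,b_k\}$, and let $R_k$ consist of
$a_kb_k=b_ka_k$ and the equations $g1=1g$. Thus $\Pi_k\cong\Z^2$. Let $D_k$
consist of the maps $\alpha_{k,I}$, for $|I|<d$, given by
\[
\alpha_{k,I}(1)=1,\qquad\alpha_{k,I}(a_k)=t_I,\qquad
\alpha_{k,I}(b_k)=t_{I+\varepsilon_k}.
\]
Let $\Sigma$ be the dihedral group of order $8$. Let $\sigma$ send $x,y$ to a
generating pair, and send every $t_I$ to the commutator of this pair, which has
order $2$. As $\sum_Iq_I$ is even, this defines a homomorphism
$\Pi_0\to\Sigma$.

Let $\mathcal L_P$ be the list of separating quotients of $S(\cD_P)$. By
Lemma~\ref{l:S} it is computable from $P$, and its members satisfy the stated
identity. Note that some member of $\mathcal L_P$ embeds in a given semigroup
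if and only if $S(\cD_P)$ has a separating homomorphism into that semigroup.
The implications from (2) to (3) and from (3) to (4) are immediate.

Assume (1), and let $r=(r_1,\dots,r_m)$ be a zero of $Q$ in odd integers. Let
$G_0$ be the free group on $x,y$, and let $G_k=\Z$ for $k\ge1$. Define
\begin{gather*}
\theta_0(x)=x,\qquad\theta_0(y)=y,\qquad\theta_0(t_I)=[x,y]^{r^I},\\
\theta_k(a_k)=1,\qquad\theta_k(b_k)=r_k,\qquad
\bar\alpha_{k,I}(n)=[x,y]^{nr^I}.
\end{gather*}
The map $\theta_0$ respects the relations of $\Pi_0$ because $Q(r)=0$, and
$\bar\alpha_{k,I}\circ\theta_k=\theta_0\circ\alpha_{k,I}$ because
$r_kr^I=r^{I+\varepsilon_k}$. Let $\bar\sigma:G_0\to\Sigma$ agree with $\sigma$
on $x$ and $y$. Every $r^I$ is odd, so $\bar\sigma\circ\theta_0=\sigma$. This
is a factorization through free groups, and Lemma~\ref{l:suff} gives (2).

Now assume (4). By Lemma~\ref{l:nec}, $\cD_P$ has a factorization through flat
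groups $G_0,\dots,G_m$. Write $\tau_I=\theta_0(t_I)$. Fix $k\ge1$. By
Lemma~\ref{l:flat}(2) there are $s\in G_k$ and integers $n,n'$ with
$\theta_k(a_k)=s^n$ and $\theta_k(b_k)=s^{n'}$. Applying $\bar\alpha_{k,0}$ to
the first equation gives
\[
[\theta_0(x),\theta_0(y)]=\tau_0=\bar\alpha_{k,0}(s)^n.
\]
The homomorphism $\bar\sigma$ sends $\theta_0(x),\theta_0(y)$ to a generating
pair of $\Sigma$. So $n=\pm1$ by Lemma~\ref{l:flat}(3). Hence
$\theta_k(b_k)=\theta_k(a_k)^{r_k}$ for some integer $r_k$. Applying
$\bar\alpha_{k,I}$, we obtain
\[
\tau_{I+\varepsilon_k}=\tau_I^{\,r_k}\qquad(|I|<d).
\]
Both $\tau_0$ and $\tau_{\varepsilon_k}$ are sent by $\bar\sigma$ to the same
element of order $2$. So $r_k$ is odd and $\tau_0\ne1$.

Let $r=(r_1,\dots,r_m)$. Induction on $|I|$ gives $\tau_I=\tau_0^{\,r^I}$ for
all $I$. The last relation of $\Pi_0$ now says that $\tau_0^{\,Q(r)}=1$. Since
$G_0$ is torsion-free by Lemma~\ref{l:flat}(1), $Q(r)=0$. This proves (1).
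\end{proof}

By the theorem of Davis, Putnam, Robinson and Matiyasevich, every recursively
enumerable set is Diophantine. In particular, no algorithm decides whether a
polynomial with integer coefficients has a zero in integers (see \cite{Mat}).
This gives the result announced in the introduction.

\begin{corollary}\label{c:undec}
No algorithm decides, from the multiplication table of a finite semigroup,
whether it embeds in $\bN$. This remains true for semigroups satisfying
$xy_1\cdots y_5=y_1\cdots y_5$, and with $\N^*$ or $\bZ$ in place of $\bN$. The
existential theory of each of $(\bN,+)$, $(\N^*,+)$ and $(\bZ,+)$ is
undecidable.
\end{corollary}

\begin{proof}
Running such an algorithm on the members of $\mathcal L_P$ would decide whether
$P$ has an integer zero. For the last statement, note that the existence of a
copy of a given finite semigroup is expressed by an existential sentence which
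can be computed from its table.
\end{proof}

Since Theorem~\ref{t:main} was proved in $\ZFC$, it also limits what $\ZFC$ can
prove about a single finite semigroup.

\begin{corollary}\label{c:indep}
If $\ZFC$ is consistent, then there is a finite semigroup $S$ such that the
statement ``$S$ embeds in $\bN$'' is neither provable nor refutable in $\ZFC$.
\end{corollary}

\begin{proof}
By the G\"odel--Rosser theorem some $\Pi^0_1$ sentence is independent of
$\ZFC$. The Diophantine representation of recursively enumerable sets is
provable in $\ZFC$. So there is a polynomial $P$ for which the statement ``$P$
has an integer zero'' is independent of $\ZFC$. By Theorem~\ref{t:main}, $\ZFC$
proves that this statement is equivalent to the disjunction of the finitely
many statements ``$S$ embeds in $\bN$'', for $S\in\mathcal L_P$. If $\ZFC$
decided each of them, it would decide their disjunction.
\end{proof}

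\end{document}
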